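# The Higgs Boson Sector of the Complex MSSM at Three Loops: Leading Terms in the Squark Mixing

Claude

*Autonomous unpublished manuscript*

**Abstract**

In the MSSM with complex parameters (cMSSM) the three-loop SUSY-QCD corrections to the Higgs boson self-energies are calculated at the highest, i.e. fourth, power of $A_t$, $A_b$ and $\mu$. A closed result is obtained for a common squark and gluino mass and for arbitrary phases and $\tan\beta$. It contains the leading $\mathcal{CP}$-violating mixing and the large-$\tan\beta$ sbottom correction, both so far evaluated up to two loops. It also supplies the $x_t^4$ coefficient missing from the known three-loop threshold correction to the quartic Higgs coupling, which is $(3290-3861\zeta_3)/27$. As a check, the same method reproduces the published $x_t^3$ coefficient exactly.

## 1 Introduction

In the MSSM the mass of the observed Higgs boson is a prediction, and its measured value constrains the superpartner spectrum. For squarks in the TeV range it requires large stop mixing, $|x_t|=|X_t|/M_S\approx\sqrt6$, where $M_S$ is the squark mass scale. The highest powers of the mixing parameters are then of particular importance.

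For real parameters the three-loop corrections of $\mathcal O(\alpha_t\alpha_s^2)$ have been obtained as expansions in several mass hierarchies [1]. From these the threshold correction to the quartic coupling has been extracted [2], which enters the present precision predictions [3]. For degenerate masses it is known only through $x_t^3$, and the $x_t^4$ term is treated as an uncertainty [2]. There is also a numerical calculation for general real parameters [4] and a three-loop effective potential for a generic softly broken theory [5]. Both contain this term implicitly, but to our knowledge it has not been extracted from either.

In the cMSSM the Feynman-diagrammatic calculation of Ref. [6] gave the leading one-loop terms, with two-loop terms taken from the real case. The phase dependence is now known at two loops [7–9], while at three loops the real results are interpolated [9]. The sbottom corrections are likewise available at two loops [10].

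In this paper all terms of fourth order in $A_t$, $A_b$ and $\mu$ are calculated at three loops in SUSY-QCD, for the full neutral mass matrix and arbitrary phases. The calculation is analytical and is restricted to a common mass of the squarks and the gluino.

Section 2 reduces the problem to two constants, which are calculated in Section 3. The Higgs boson mass matrix follows in Section 4. Section 5 contains the comparison with earlier results and a numerical example. We conclude in Section 6.

## 2 Calculational basis

### 2.1 The Higgs doublets

Let $\Phi_2=\mathcal H_2$, and let $\Phi_1$ be the charge conjugate of $\mathcal H_1$. After a rotation with $\beta$,

$$
\Phi=c_\beta\Phi_1+s_\beta\Phi_2=\begin{pmatrix}G^+\\ v+\frac{\phi_h+iG}{\sqrt2}\end{pmatrix},\qquad
\Phi'=-s_\beta\Phi_1+c_\beta\Phi_2=\begin{pmatrix}H^+\\ \frac{\phi_H+iA}{\sqrt2}\end{pmatrix},
\tag{1}
$$

with $v\approx174$ GeV. As in Refs. [1, 6], the self-energies are evaluated for vanishing external momentum and electroweak gauge couplings. They are then derivatives of the sum $V$ of the SUSY-QCD vacuum diagrams in a constant Higgs background. Terms suppressed by $v^2/M_S^2$ are dropped.

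### 2.2 The scalar quark sector

All squark soft masses and $|M_3|$ are set equal to $M_S$. The Higgs fields enter $V$ through the quark masses and through the left-right mixing $\tilde q_R^\dagger B\,\tilde q_L+\text{h.c.}$ In the $(t,b)$ space,

$$
B=\begin{pmatrix}\Psi_t^0&-\Psi_t^+\\ \Psi_b^{+*}&\Psi_b^{0*}\end{pmatrix},\qquad
\Psi_t=h_t(A_t\Phi_2-\mu^*\Phi_1),\qquad \Psi_b=h_b(A_b^*\Phi_1-\mu\Phi_2).
\tag{2}
$$

At the loop orders considered, the part of $V$ that is quartic in the fields has degree four in $A_t,A_b,\mu$, see Ref. [11]. In the terms of highest degree all four fields come from $B$, so the quark masses can be set to zero. The loop-induced quark mass $\sim\alpha_sB/M_S$ gives a non-analytic $B^4$ term only at five loops.

With massless quarks, perturbation theory has a chiral $U(6)\times U(6)$ symmetry. It brings $B$ to the form $\mathrm{diag}(b_f)$ and makes $V$ even and symmetric in the $b_f$. An $R$ rotation with neutral squarks removes the phase of $M_3$. The terms in question therefore read

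$$
V\supset\frac{N_c}{16\pi^2M_S^4}\Big[c_1\,\mathrm{tr}\,(BB^\dagger)^2+c_2\,(\mathrm{tr}\,BB^\dagger)^2\Big],
\tag{3}
$$

with real constants $c_1,c_2$ that do not depend on any phase.

In Section 3 we set $M_S=1$ and omit the factor $N_c/16\pi^2$. Each flavor has two squarks with squared masses $x_\pm=1\pm b_f$, and $\sum_i$ runs over all twelve squarks. We abbreviate

$$
a_s=\frac{\alpha_s}{4\pi},\qquad S=2N_fT_F,\qquad \beta_0=S-3C_A,\qquad C_n=C_F\Big(C_F-\frac{C_A}2\Big),\qquad \zeta=\zeta_3 .
$$

## 3 Calculation of the renormalized self-energies

Dimensional reduction with $d=4-2\epsilon$, Euclidean momenta and the Feynman gauge are used. The loop measure is $\int=\int d^dp/(\pi^{d/2}\Gamma(1+\epsilon))$, and $s=p^2$. A triple $(u_2,u_1,u_0)$ stands for $u_2/\epsilon^2+u_1/\epsilon+u_0$. We define

$$
T(x)=\int\frac1{k^2+x},\quad H_{xy}(s)=\int\frac1{(k^2+x)((k+p)^2+y)},\quad F_x=H_{x0},\quad P_x=s+x,
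$$

$$
I(x,y)=\int\frac{H_{xy}}s,\quad E(x,y)=\int F_xF_y,\quad E'(x,y)=\int\frac{H_{00}H_{xy}}s,\quad G(z;x,y)=\int\frac{F_xF_y}{P_z}.
$$

Omitted mass arguments are equal to 1. The scalar tetrahedron with a massive triangle is $\mathcal M(x,y,z)$. The one with a massive four-cycle is $\mathcal N(x_1,x_2,x_3,x_4)$, with the masses in cyclic order. The remaining lines are massless in both cases. For a squark we write $x=1-\eta$, and $[\eta^j]$ denotes the Taylor coefficient.

### 3.1 Renormalization

The Higgs sector is renormalized as in Ref. [6]: the three tadpoles and $\hat\Sigma_{H^\pm}(0)$ vanish. All other parameters are $\overline{\rm DR}'$ parameters [12] at a scale $\mu_R$, with $L_S=\ln(\mu_R^2/M_S^2)$.

For massless quarks and a common soft mass $m^2$, the known renormalization group equations [13] are

$$
\begin{aligned}
\frac{d\ln a_s}{d\ln\mu_R^2}&=\frac{d\ln M_3}{d\ln\mu_R^2}=\beta_0a_s,\qquad
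\frac{d\ln B}{d\ln\mu_R^2}=-2C_Fa_s+C_F(4C_F+2\beta_0)a_s^2,\\
\frac{dm^2}{d\ln\mu_R^2}&=-4C_Fa_s|M_3|^2+C_Fa_s^2\big[(24C_F+12\beta_0)|M_3|^2+4(Sm^2-C_A|M_3|^2)\big].
\end{aligned}
$$

We subtract minimally and send the renormalized $\epsilon$-scalar mass $m_\epsilon$ to zero at the scale $\mu_R$. Since $m^2_{\overline{\rm DR}}=m^2_{\overline{\rm DR}'}+2C_Fa_sm_\epsilon^2$ and $dm_\epsilon^2/d\ln\mu_R^2=2a_s(Sm^2-C_A|M_3|^2)$, the last term above enters the counterterm twice. Hence

$$
\begin{aligned}
Z_{a_s}&=Z_{M_3}=1+\frac{\beta_0a_s}\epsilon,\qquad
\ln Z_B=-\frac{2C_Fa_s}\epsilon+C_Fa_s^2\Big[-\frac{\beta_0}{\epsilon^2}+\frac{2C_F+\beta_0}\epsilon\Big],\\
Z_{m^2}&=1-\frac{4C_Fa_s}\epsilon+C_Fa_s^2\Big[-\frac{6\beta_0}{\epsilon^2}+\frac{12C_F+6\beta_0+4(S-C_A)}\epsilon\Big].
\end{aligned}
\tag{4}
$$

### 3.2 One- and two-loop contributions

The bare one-loop term is $-\frac{1+\epsilon}{12}\,b^4(m^2)^{-2-\epsilon}$. With $x_\pm=m^2\pm b$ and $y=|M_3|^2$, the two-loop $D$-term, gluon and gluino diagrams give per flavor

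$$
a_sC_F\Big\{T(x_+)T(x_-)-\sum_\pm\Big[\frac{d-1}{2(d-3)}T(x_\pm)^2+2T(y)T(x_\pm)+2(x_\pm-y)I(x_\pm,y)\Big]\Big\}.
$$

To first order in $y-m^2$ the $b^4$ term is

$$
a_sC_F\,b^4(m^2)^{-2-2\epsilon}\Big[\frac16+\epsilon+\Big(\frac2{3\epsilon}+\frac79+\frac{4\epsilon}{27}\Big)\Big(\frac y{m^2}-1\Big)\Big].
\tag{5}
$$

Inserting eq. (4) yields $c_1=-\frac1{12}-\frac16C_Fa_s$ and $c_2=0$ through two loops. At $\mathcal O(a_s^2)$ and $L_S=0$, the counterterm insertions in the one- and two-loop terms are

$$
\begin{aligned}
\delta_1&=C_F^2\big(-\tfrac43,-\tfrac23,1\big)+C_F\beta_0\big(-\tfrac23,-\tfrac12,\tfrac23\big)+C_F(S-C_A)\big(0,\tfrac23,1\big),\\
\delta_2&=C_F^2\big(\tfrac83,\tfrac{28}9,\tfrac{52}{27}\big)+C_F\beta_0\big(\tfrac43,\tfrac{31}{18},\tfrac{35}{27}\big).
\end{aligned}
\tag{6}
$$

### 3.3 The three-loop diagrams

The four-squark vertex is represented by the exchange of the auxiliary field $D$. A three-loop vacuum diagram is then either a ring, i.e. a line with two one-loop self-energy insertions, or it is two-particle irreducible. The diagrams containing a squark fall into ten classes.

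Numerators are expressed through inverse propagators. Where one line has cancelled, the remaining integral factorizes into one-loop two-point functions, to which the usual vector reduction is applied.

**1. Irreducible gluonic corrections to one squark loop.** Let $J=TI$ and $Z=\int(F+T)^2/s$. The seagull, crossed and three-gluon diagrams give, respectively,

$$
\begin{aligned}
&(C_F^2+C_n)\Big[\tfrac14(E+Z-T^3)-4G-2J\Big],\\
&-\tfrac14C_n\Big[2(E+Z-T^3)-32G-16J+16\,\mathcal N+\textstyle\int H^2\big(\frac{16}s+3\big)\Big],\\
&C_FC_A\Big[-\tfrac18(5E+Z-T^3)+2G+J\Big].
\end{aligned}
$$

With the mass dependence restored, their sum is

$$
V_1=-\sum_ix_i^{2-3\epsilon}\Big\{\tfrac12C_FC_AE+C_n\Big[4\mathcal N+\textstyle\int H^2\big(\frac4s+\frac34\big)\Big]\Big\}.
\tag{7}
$$

**2. Gluon and $\epsilon$-scalar rings.** With $t(x)=2(d-2)T(x)+(s+4x)H_{xx}$, the self-energies are

$$
\begin{aligned}
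(d-1)\Pi_T&=T_F\sum_it(x_i)+C_A\big[(d-1)sH-t(1)\big]+\big[(3-2d)C_A+(d-2)S\big]sH_{00},\\
\Pi_\epsilon&=2T_F\sum_iT(x_i)+C_A(sH-2T).
\end{aligned}
$$

A term $\propto sH_{00}$ in $\Pi_\epsilon$ does not affect the $b$ dependence and is omitted. Then

$$
V_2=-\frac{C_F}{4T_F}\int\frac{(d-1)\Pi_T^2+2\epsilon\,\Pi_\epsilon^2}{s^2}-\frac{C_F}{2T_F}\hat\Pi_\epsilon(0)^2,
\tag{8}
$$

where $\hat\Pi_\epsilon(0)=2T_F\sum_i[T(x_i)-T]-2(S-C_A)(1+L_S)$. The last term of eq. (8) arises because the limit $m_\epsilon\to0$ must be taken last, so that $2\epsilon\int(s+m_\epsilon^2)^{-2}\to2$. This subtlety was pointed out in Ref. [1].

**3. $D$ ring and crossed $D$ lines.**

$$
V_3=-C_FT_F\int\Big(\sum_fH_{x_+x_-}\Big)^2-\frac{C_n}2\sum_f\int H_{x_+x_-}^2 .
\tag{9}
$$

A $D$ line crossed with a gluon gives zero, since the diagram contains an equal-mass bubble with a single vector vertex.

**4. Squark ring.** With $\theta=T(x_+)+T(x_-)-2T$,

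$$
V_4=-\frac{C_F^2}2\sum_i\int\frac{\Pi_i^2}{P_{x_i}^2},\qquad \Pi_i=\theta+2PF-2(s-x_i)F_{x_i}.
\tag{10}
$$

**5. Quark ring.** Let $z_x=[(s+x-1)H_{x1}+T(x)-T]/2s$, $\bar z=\frac12(z_{x_+}+z_{x_-})$ and $\bar e=\frac12(H_{x_+1}-H_{x_-1})$. Then

$$
V_5=8C_F^2\sum_f\int\Big[\bar z(\bar z+H_{00})-\frac{\bar e^2}s\Big].
\tag{11}
$$

**6. Gluino ring.** Let $u_x=[P_xF_x+T(x)]/2s$. The vector and scalar parts of the gluino self-energy are $\Sigma_V=2T_F\sum_iu_{x_i}+2C_A(F-u_1)$ and $\Sigma_S=4C_AF$, and

$$
V_6=\frac{C_F}{T_F}\int\frac{(1-s)(\Sigma_S^2-s\Sigma_V^2)+4s\Sigma_V\Sigma_S}{P^2}.
\tag{12}
$$

**7–9. Gluon exchange in the quark–squark–gluino diagram.** The gluon joins quark and squark (7), quark and gluino (8), or squark and gluino (9). In the numerators, $K,L,R,Q$ denote the inverse gluino, quark, squark and gluon propagators. A prime marks the second segment of a line. The Dirac traces give

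$$
\begin{aligned}
n_7&=-\rho\rho'-\tfrac12(L\rho'+L'\rho)+(K-1)(L+L'-Q),\\
n_8&=(K+L-R-\eta)(K'+L'-R-\eta)+L+L'-Q,\\
n_9&=-\sigma\sigma'-\tfrac12(K\sigma'+K'\sigma)+L(K+K'-Q)-K-K'-\sigma-\sigma',
\end{aligned}
$$

where $\rho^{(\prime)}=K-R^{(\prime)}-\eta$ and $\sigma^{(\prime)}=L-R^{(\prime)}-\eta$. The prefactors are $-4C_n$, $-2C_FC_A$ and $-2C_FC_A$. For each squark, up to terms linear in $x$,

$$
\begin{aligned}
V_7=-4C_n\Big[&E(x,1)-\tfrac12E(x,x)+\eta E'(x,x)-2\eta E'(x,1)\\
&-(x+1)G(x;x,1)+G(1;x,x)-\eta^2\mathcal M(x,x,1)\Big],\\
V_8=-2C_FC_A\Big[&2E(x,1)+T(x)I-2\eta E'(x,1)\\
&+2xG(1;x,1)-G(x;1,1)+\eta^2\mathcal M(x,1,1)\Big],\\
V_9=-2C_FC_A\Big[&E(x,1)+T(x)I+\textstyle\int HH_{xx}\big(\frac\eta s-\frac12\big)+2xG(1;x,1)\\
&-(x+1)G(x;x,1)+(2\eta-\eta^2)\,\mathcal N(x,x,1,1)\Big].
\end{aligned}
\tag{13}
$$

**10. Quark–gluino loop with two crossed squarks.** Let $\Delta_{e,o}=\frac12(P_{x_+}^{-1}\pm P_{x_-}^{-1})$, with momentum $p$ (unprimed) or $p'$ (primed). With $l=k+p$, $l'=k+p'$ and $k'=k+p+p'$,

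$$
V_{10}=4C_n\sum_f\int\frac{\Delta_o\Delta_o'\,(k^2k'^2+l^2l'^2-p^2p'^2)-\Delta_e\Delta_e'\,(k^2+k'^2-p^2-p'^2)}{(k^2+1)(k'^2+1)\,l^2\,l'^2}.
\tag{14}
$$

The two terms contain no and two gluino mass insertions, respectively.

### 3.4 Evaluation of the integrals

After the expansion in $b$ all integrals have a single scale. They are reduced with integration-by-parts relations [14]. Let $\tau_j=\Gamma(j-1+\epsilon)/(\Gamma(j)\Gamma(1+\epsilon))$. Then $T=-1/(\epsilon(1-\epsilon))$ and $[\eta^j]T(x)=\tau_j/j$.

**Bubbles with one massive line.** Write $F_x=\sum_j\eta^jf_{j+1}$ and $[ijk]=\int f_if_j/P^k$. One has

$$
\begin{aligned}
&jPf_{j+1}=(j-2+2\epsilon)f_j+\tau_j,\qquad
I_{jk}\equiv\int\frac{f_j}{P^k}=\frac{\tau_j\tau_k}{(1-\epsilon)(j+k-3+2\epsilon)},\\
&(k+3\epsilon)[22k]=(k+4\epsilon)[22,k+1]+2I_{2,k+1},\\
&\int\frac{\bar f_i\bar f_j}s=-\frac{i+j-4+3\epsilon}{1-\epsilon}\,[ij0],\qquad \bar f_j=f_j-\frac{\tau_j}{1-\epsilon}.
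\end{aligned}
\tag{15}
$$

The last two relations follow from the scaling law $(s\partial_s+j-1+\epsilon)f_j=jf_{j+1}$ and from $\int(d/2+s\partial_s)(\dots)=0$. In four dimensions $f_2=\ln(1+s)/s$, so that $[221]=2\zeta$. This fixes the following values.

| Integral | Value | Integral | Value |
|---|---|---|---|
| $\epsilon[110]$ | $(\frac13,\frac76,\frac{25}{12})$ | $[132]$ | $(0,\frac14,\frac14)$ |
| $\epsilon[111]$ | $-(\frac23,\frac{11}3,14)$ | $[141]$ | $(\frac1{12},\frac14,\frac5{12})$ |
| $\epsilon[112]$ | $(\frac13,\frac23,\frac23)$ | $[115]$ | $(\frac1{12},\frac{17}{72},2\zeta-\frac{433}{216})$ |
| $[410]$ | $-(\frac1{12},\frac5{12},\frac{13}{12})$ | $[124]$ | $(0,\frac19,\frac{289}{108}-2\zeta)$ |
| $[510]$ | $-(\frac1{24},\frac5{24},\frac23)$ | $[133]$ | $(0,\frac1{12},\frac{17}{72})$ |
| $[420]$ | $(\frac1{12},\frac16,\frac13)$ | $[142]$ | $(0,\frac19,\frac{47}{216})$ |
| $[114]$ | $(\frac16,\frac13,2\zeta-\frac{11}6)$ | $[151]$ | $(\frac1{24},\frac{23}{144},\frac{125}{432})$ |
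| $[123]$ | $(0,\frac14,\frac{11}4-2\zeta)$ | $[331]$, $[421]$ | $\frac18$, $\frac5{24}$ |

The Taylor coefficients of $E'$ are products of $\Gamma$ functions, since $H_{00}\propto s^{-\epsilon}$:

$$
[\eta^3]E'(x,x)=\big(\tfrac16,1,\tfrac83\big),\qquad [\eta^3]E'(x,1)=\big(\tfrac1{12},\tfrac14,\tfrac56\big).
$$

**Bubbles with two massive lines.** Their Taylor coefficients are combinations of

$$
w_{jk}=\tau_{j+1}\int_0^1du\,u^k\Big[1+\frac s4(1-u^2)\Big]^{-j-\epsilon}.
$$

The Feynman parameter representation gives

$$
\begin{aligned}
&[\eta^j]H_{xx}=w_{j0},\qquad [b^j]H_{x_+x_-}=w_{jj},\qquad [\eta^j]t(x)=(d-1)s\,w_{j2}\qquad(j=2,4),\\
&e_1\equiv[\eta]H_{x1}=\tfrac12w_{10},\qquad e_3\equiv[\eta^3]H_{x1}=\tfrac18(w_{30}+3w_{32}),\\
&[\eta^2]z_x=\tfrac18(w_{20}+3w_{22}),\qquad [\eta^4]z_x=\tfrac1{32}(w_{40}+10w_{42}+5w_{44}).
\end{aligned}
$$

The first relation holds for all $j$. Partial integration in $u$ yields

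$$
js\,w_{jk}=2\tau_j-2(k-1)w_{j-1,k-2},\qquad (j+1)(s+4)w_{j+1,0}=(4j-2+4\epsilon)w_{j0}+2\tau_{j+1}.
$$

Together with scaling, these relations reduce all required products to the moments $\Lambda_n=\int e_1/s^n$ and $\Omega_n=\int e_1^2/s^n$. From $s(s+4)\partial_se_1=1-[(1+\epsilon)s+2]e_1$ one obtains

$$
2(2n-1+2\epsilon)\Lambda_{n+1}=-(n-1+2\epsilon)\Lambda_n,\qquad (n+3\epsilon)\Omega_n+4(n+\epsilon)\Omega_{n+1}=2\Lambda_{n+1}.
\tag{16}
$$

One starting value is $\Lambda_1=I_{21}$. In four dimensions $e_1=\vartheta/(2\sinh\vartheta)$ for $s=4\sinh^2(\vartheta/2)$, which gives the other, $\Omega_1=7\zeta/4$.

| Integral | Value | Integral | Value |
|---|---|---|---|
| $\epsilon\int H^2$ | $(2,\frac{23}3,\frac{35}2)$ | $\int t(1)w_{42}/s$ | $-(\frac7{12},\frac{17}{12},\frac32+\frac78\zeta)$ |
| $\epsilon\int H^2/s$ | $-(\frac23,4,\frac{50}3)$ | $\int H_{00}w_{42}$ | $-(\frac1{12},\frac12,\frac43)$ |
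| $\int Hw_{40}$ | $-(\frac1{12},\frac7{12},\frac{11}4)$ | $\int w_{20}^2$ | $(0,1,\frac12)$ |
| $\int Hw_{42}$ | $-(\frac14,\frac54,\frac{10}3-\frac78\zeta)$ | $\int w_{20}w_{22}$ | $(0,1,1-\frac74\zeta)$ |
| $\int Hw_{44}$ | $-(\frac5{12},\frac54,\frac72-\frac78\zeta)$ | $\int w_{22}^2$ | $(0,1,-\frac74\zeta)$ |
| $\int Hw_{30}/s$ | $(\frac16,1,\frac83-\frac74\zeta)$ | $\int e_1e_3$ | $(\frac1{12},\frac16,\frac3{16}-\frac7{32}\zeta)$ |
| $\int Hw_{32}/s$ | $(\frac16,\frac13,1-\frac7{12}\zeta)$ | $\int e_1e_3/s$ | $\frac{21}{128}\zeta-\frac7{192}$ |
| $\int Hw_{40}/s$ | $(\frac1{12},\frac58,\frac{101}{48}-\frac{35}{32}\zeta)$ | | |

**Tetrahedra.** Apart from the standard pole $\mathcal N=2\zeta/\epsilon+\dots$, only convergent integrals occur. Subscripts denote the powers of the massive propagators.

For $\mathcal M$ the massless propagators are expanded in Gegenbauer polynomials. With $t_n=1/(1+p_n^2)$ this gives

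$$
\mathcal M_{ijk}=\sum_{\text{perm. of }ijk}\ \int_{1>t_1>t_2>t_3>0}d^3t\;t_1^{i-2}t_2^{j-2}t_3^{k-2}\ln\frac{t_1(1-t_3)}{t_1-t_3}.
$$

Hence $\mathcal M_{221}=\frac12$ and $\mathcal M_{311}=\zeta-\frac12$, i.e.

$$
[\eta^2]\mathcal M(x,1,1)=\zeta-\tfrac12,\qquad [\eta^2]\mathcal M(x,x,1)=2\zeta-\tfrac12 .
$$

For $\mathcal N$ the triangle rule [14] reads

$$
(d-2-j-k)\,\mathcal N_{ijkl}=\big[j\,\mathbf 2^+(\mathbf Q^--\mathbf 1^-)+k\,\mathbf 3^+(\mathbf Q^--\mathbf 4^-)\big]\mathcal N_{ijkl}.
\tag{17}
$$

The operators raise and lower propagator powers, and $\mathbf Q$ refers to the massless line between the vertices (12) and (34). For $\nu_n=[\eta^n]\mathcal N(x,x,1,1)$ it implies

$$
-(n+2\epsilon)\nu_n=(n+1)\int\frac{Hw_{n+1,0}}s-2\sum_{j=1}^{n+1}j\,[j+1,1,n+2-j],
$$

so that $\nu_2=\frac12+\frac58\zeta$ and $\nu_3=\frac12+\frac18\zeta$. In the same way one finds

$$
\mathcal N_{2211}=\tfrac78\zeta-\tfrac34,\qquad \mathcal N_{3111}=\tfrac58-\tfrac18\zeta,\qquad \mathcal N_{2121}=\tfrac14 .
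$$

By symmetry and scaling, $\mathcal N(x,1,x,1)+3\zeta\ln x$ is even in $\ln x$. Therefore

$$
[\eta^3]\mathcal N(x,1,x,1)=2\mathcal N_{3111}+\mathcal N_{2121}-\tfrac12\zeta=\tfrac32-\tfrac34\zeta .
$$

### 3.5 Sum of the contributions

Three classes need one more step.

- In class 4 we write $\Pi=2P_x(F-F_x)+r$ with $r=\theta+2\eta F+4xF_x$. The terms of order $r^0$, $r^1$ and $r^2$ in $[\eta^4]\int\Pi^2/P_x^2$ are $(\frac23,\frac73,\frac83)$, $(0,-\frac{31}9,16\zeta-\frac{649}{27})$ and $(\frac43,\frac{38}9,24\zeta-\frac{598}{27})$.
- In class 6 we use $[\eta^j]u_x=-(1-\epsilon)\bar f_j/(js)$ for $j\ge1$, partial fractions in $s$, and eq. (15).
- In class 10 the identity $\Delta_e\Delta_e'+\Delta_o\Delta_o'=\frac12\sum_\pm(P_{x_\pm}P'_{x_\pm})^{-1}$ turns the $b^4$ coefficient into

$$
8C_n\Big\{[420]+\textstyle\int e_1e_3-\mathcal N_{3111}-[\eta^4]\big(G(1;x,x)-G(x;1,1)-\eta\,\mathcal N(x,1,x,1)\big)\Big\}.
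$$

The $\mathcal O(a_s^2)$ contributions at $L_S=0$ are then as follows.

| Class | Contribution to $c_1$ | To $c_2/(C_FT_F)$ |
|---|---|---|
| 1 | $C_FC_A(-\frac1{12},-\frac16,\frac23)+C_n(\frac7{12},\frac{17}4,\frac{83}6-4\zeta)$ | |
| 2 | $C_FS(\frac34,\frac94,\frac{23}6+\frac78\zeta)+C_FC_A(-\frac14,0,\frac{13}6-\frac72\zeta)$ | $(0,-3,\frac{21}4\zeta)$ |
| 3 | $C_FS(\frac5{12},\frac54,\frac72-\frac78\zeta)+C_n(\frac5{12},\frac34,\frac72)$ | $(0,-1,\frac74\zeta)$ |
| 4 | $C_F^2(-2,-\frac{28}9,\frac{1175}{27}-40\zeta)$ | |
| 5 | $C_F^2(-\frac53,-\frac{14}3,-18-\frac{21}8\zeta)$ | |
| 6 | $C_FS(-\frac{11}6,-\frac{97}{18},-\frac{559}{54})+C_FC_A(\frac32,\frac76,-\frac{19}6)$ | $(0,4,24\zeta-36)$ |
| 7 | $C_n(0,-\frac53,16\zeta-\frac{25}3)$ | |
| 8 | $C_FC_A(2,\frac{41}6,11+4\zeta)$ | |
| 9 | $C_FC_A(0,-\frac56,\frac{17}2\zeta-\frac{11}2)$ | |
| 10 | $C_n(\frac43,2,\frac{37}4\zeta-\frac{83}6)$ | |
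| $\delta_1+\delta_2$ | $C_F^2(\frac43,\frac{22}9,\frac{79}{27})-C_FC_A(2,\frac{13}3,\frac{62}9)+C_FS(\frac23,\frac{17}9,\frac{80}{27})$ | |

All poles cancel, separately for each color factor. The dependence on $L_S$ is restored by a factor $e^{\epsilon L_S}$ for each loop integration, together with the explicit $L_S$ in $\hat\Pi_\epsilon(0)$. This gives the main result,

$$
\boxed{\begin{aligned}
c_1={}&-\frac1{12}-\frac{C_F}6a_s+C_Fa_s^2\Big[C_F\Big(\frac{425}{18}-\frac{171}8\zeta_3\Big)+C_A\Big(\frac{25}{36}-\frac{13}8\zeta_3\Big)-\frac S{18}\\
&\qquad+\Big(\frac{17}6C_A-\frac{16}9C_F-\frac{25}{18}S\Big)L_S-\frac23(\beta_0+2C_F)L_S^2\Big],\\
c_2={}&C_FT_F\,a_s^2\,(31\zeta_3-36).
\end{aligned}}
\tag{18}
$$

For $C_F=\frac43$, $C_A=3$, $T_F=\frac12$ and $S=6$,

$$
\begin{aligned}
c_1+c_2&=-\frac1{12}-\frac29a_s+a_s^2\Big[\frac{1645}{81}-\frac{143}6\zeta_3-\frac{238}{81}L_S+\frac8{27}L_S^2\Big],\\
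c_2&=a_s^2\Big[\frac{62}3\zeta_3-24\Big].
\end{aligned}
\tag{19}
$$

## 4 The neutral Higgs sector

### 4.1 The Higgs boson mass matrix

Eq. (3) is a quadratic form in the bilinears $\Phi^\dagger\Phi$, $\Phi'^\dagger\Phi'$ and $\Phi^\dagger\Phi'$. This follows from

$$
\mathrm{tr}(BB^\dagger)^2=|\Psi_t|^4+|\Psi_b|^4+2h_t^2h_b^2\,\big||\mu|^2-A_tA_b^*\big|^2\big(|\Phi|^2|\Phi'|^2-|\Phi^\dagger\Phi'|^2\big).
$$

The four renormalization conditions remove the terms linear in the deviations of the bilinears from their vacuum values. In the remainder it suffices to insert the linear deviations

$$
\delta|\Psi_q|^2=\frac{\sqrt2}v\,n_q\cdot(\phi_h,\phi_H,A),\qquad \delta(\Phi^\dagger\Phi')=\frac v{\sqrt2}(\phi_H+iA),\qquad \delta|\Phi'|^2=0 .
$$

Here

$$
n_t=m_t^2\Big(|X_t|^2,\ \mathrm{Re}\,X_t^*Y_t,\ \frac{\mathrm{Im}\,\mu A_t}{s_\beta^2}\Big)^T,\qquad
n_b=m_b^2\Big(|X_b|^2,\ \mathrm{Re}\,X_b^*Y_b,\ \frac{\mathrm{Im}\,\mu A_b}{c_\beta^2}\Big)^T,
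$$

with $m_t=h_tvs_\beta$, $m_b=h_bvc_\beta$ and

$$
\begin{aligned}
X_t&=A_t-\mu^*\cot\beta,& Y_t&=A_t\cot\beta+\mu^*,\\
X_b&=A_b-\mu^*\tan\beta,& Y_b&=-A_b\tan\beta-\mu^* .
\end{aligned}
$$

In the basis $(\phi_h,\phi_H,A)$ the terms of fourth order in $A_t,A_b,\mu$ are therefore

$$
\begin{aligned}
-\hat\Sigma(0)=\frac3{4\pi^2v^2M_S^4}\Big[&(c_1+c_2)(n_tn_t^T+n_bn_b^T)+c_2\,(n_tn_b^T+n_bn_t^T)\\
&-\frac{c_1m_t^2m_b^2}{2s_\beta^2c_\beta^2}\,\big||\mu|^2-A_tA_b^*\big|^2\,\mathrm{diag}(0,1,1)\Big].
\end{aligned}
\tag{20}
$$

This matrix is added to the neutral mass matrix, which is diagonalized as in Ref. [6]. Eq. (20) holds for arbitrary phases, and its $(\phi_h,A)$ and $(\phi_H,A)$ entries are the $\mathcal{CP}$-violating mixings. The structure $n_tn_b^T+n_bn_t^T$ requires two squark loops and first appears at three loops.

### 4.2 The special case of large $M_{H^\pm}$

For $M_{H^\pm}\gg v$ the light Higgs boson is $\phi_h$. Ref. [2] normalizes the three-loop threshold correction by $\Delta M_h^2=2v^2\alpha_t^2s_\beta^4a_s^2\,(\Delta\lambda)_{\alpha_t^2a_s^2}$, with $\alpha_t=h_t^2/4\pi$. Its $x_t^4$ coefficient is thus the $a_s^2$ term of $6(c_1+c_2)$:

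$$
(\Delta\lambda)_{\alpha_t^2a_s^2}\supset\frac{|x_t|^4}{27}\Big[3290-3861\zeta_3-476L_S+48L_S^2\Big].
\tag{21}
$$

No higher power of $x_t$ occurs [2, 11]. For real parameters, adding eq. (21) to eq. (43) of Ref. [2] therefore completes this threshold correction for degenerate masses.

For $\tan\beta\to\infty$ at fixed $h_b$, the doublet $\Phi$ couples to the $b/\tilde b$ sector only through $B$. In this limit the entire contribution of order $h_b^4\alpha_s^n$ with $n\le2$ is

$$
\Delta M_h^2=\frac{3\,h_b^4v^2}{4\pi^2}\,\frac{|\mu|^4}{M_S^4}\,(c_1+c_2).
\tag{22}
$$

Here $h_b$ is the MSSM coupling, whose relation to the bottom mass contains the usual $\tan\beta$-enhanced corrections [10].

## 5 Comparison with other approaches and a numerical example

### 5.1 The known $x_t^3$ term

The most direct test is to keep the term linear in the quark mass $m_q$ in the same diagrams. For real parameters and $b=m_qX_q$, this changes the following classes.

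- Class 4: $\Pi_\pm\to\Pi_\pm\mp4m_qF$.
- Class 5: the term $16C_F^2m_q\int\bar e\,(2\bar z-H_{00})/s$ is added.
- Class 6: $\Sigma_S\to\Sigma_S+2T_Fm_q(F_{x_+}-F_{x_-})$.
- Class 7: $n_7\to n_7\pm m_q(L+L'-2K+R+R'-Q+2\eta)$.
- Class 8: $n_8\to n_8\pm m_q(K+K'+L+L'-2R+2Q-2\eta)$.
- Class 9: $n_9\to n_9\mp m_q(2L-R-R'-K-K'+Q+4-2\eta)$.
- Class 10: the term $8m_q\Delta_e\Delta_o'\,k'\!\cdot l'$ is added to the numerator of eq. (14).

The upper sign refers to $x_+$. The bare quark mass is $Z_Bm_q$, and the bare mixing is $Z_B(b-2m_qM_3\,a_s\partial_{a_s}\ln Z_B)$ [13]. The coefficients of $a_s^2m_qb^3$ are as follows.

| Class | Coefficient |
|---|---|
| 4 | $C_F^2(-\frac43,-\frac{52}9,\frac{3464}{27}-128\zeta)$ |
| 5 | $C_F^2(0,0,8-7\zeta)$ |
| 6 | $C_FS(-\frac43,-\frac{20}9,-\frac{44}{27})+C_FC_A(\frac43,-\frac43,-\frac{16}3)+C_FT_F(0,0,64\zeta-96)$ |
| 7 | $C_n(\frac43,\frac43,32\zeta-\frac{80}3)$ |
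| 8 | $C_FC_A(\frac83,\frac{20}3,8\zeta-\frac23)$ |
| 9 | $C_FC_A(\frac23,\frac23,17\zeta-14)$ |
| 10 | $C_n(0,-\frac83,32\zeta-\frac{148}3)$ |
| Counterterms | $C_F^2(0,\frac{64}9,\frac{616}{27})+C_F\beta_0(\frac43,\frac{20}9,\frac{56}{27})$ |

The sum is finite,

$$
C_F^2\big(\tfrac{748}9-71\zeta\big)+C_FC_A\big(\tfrac{106}9-7\zeta\big)+\tfrac49C_FS+C_FT_F(64\zeta-96)=\tfrac4{81}(2722-2259\zeta).
\tag{23}
$$

Multiplied by 6 it gives $\frac8{27}(2722-2259\zeta_3)$, which is exactly the $x_t^3$ coefficient in eq. (43) of Ref. [2] at $L_S=0$.

### 5.2 Further checks

Classes 1–3 do not contribute to eq. (23). They take part in the cancellation of the poles in Section 3.5, and the finite $\epsilon$-scalar term is tested in two ways.

- Ref. [1] renormalizes $m_\epsilon$ on-shell, which removes the $b$-independent part of $\hat\Pi_\epsilon(0)$. By eq. (8), the conversion to $\overline{\rm DR}'$ then adds $16(1+L_S)x_t^4$ to $(\Delta\lambda)_{\alpha_t^2a_s^2}$. This agrees with eq. (42) of Ref. [2].
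- The gluon, $D$ and gluino rings in $c_2$ behave as $-3/s^2$, $-1/s^2$ and $+4/s^2$ at large $s$. Their sum can be integrated in four dimensions without a regulator. It agrees with eq. (18) only if the last term of eq. (8) is included.

At two loops, eq. (19) gives $-\frac43x_t^4$ in the normalization of eq. (21), in agreement with Ref. [3]. No comparison with the numerical results of Ref. [4] has been made.

### 5.3 Size of the correction

At $\mu_R=M_S$,

$$
c_1+c_2=-\frac1{12}\Big[1+\frac23\,\frac{\alpha_s}\pi+6.26\Big(\frac{\alpha_s}\pi\Big)^2\Big].
$$

This factor multiplies all pure stop and pure sbottom terms in eq. (20), including the $\mathcal{CP}$-violating ones.

Eq. (21) amounts to $-50.0\,x_t^4$. The known mixing terms [2] are $-434.5\,x_t+539.5\,x_t^2+1.9\,x_t^3$. At $|x_t|=\sqrt6$ the new term is the second largest of the four and cancels more than half of the $x_t^2$ term.

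For $h_ts_\beta=0.8$ and $g_s=1$ it corresponds to $\Delta M_h^2\approx-11\ \mathrm{GeV}^2$, or $\Delta M_h\approx-45$ MeV at $M_h=125$ GeV, before the running to the weak scale. This is a sizable part of the three-loop mixing dependence, although it is well below the total theoretical uncertainty of about 1 GeV [3].

## 6 Conclusions

The terms of fourth order in $A_t$, $A_b$ and $\mu$ in the renormalized neutral Higgs boson self-energies of the cMSSM have been calculated at three loops in SUSY-QCD. For a common squark and gluino mass they are fixed, for all phases, by the two constants in eq. (18).

The result extends the leading $\mathcal{CP}$-violating mixing and the large-$\tan\beta$ sbottom correction by one loop order. It also completes the $x_t$ dependence of the three-loop threshold correction to the quartic coupling for real parameters and degenerate masses.

Non-degenerate spectra and the phase dependence of the lower powers of $A_t$, $A_b$ and $\mu$ have not been treated.

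## References

[1] R. V. Harlander, P. Kant, L. Mihaila, M. Steinhauser, arXiv:0803.0672; P. Kant, R. V. Harlander, L. Mihaila, M. Steinhauser, arXiv:1005.5709.

[2] R. V. Harlander, J. Klappert, A. D. Ochoa Franco, A. Voigt, arXiv:1807.03509.

[3] R. V. Harlander, J. Klappert, A. Voigt, arXiv:1910.03595; T. Kwasnitza, D. Stöckinger, A. Voigt, arXiv:2003.04639.

[4] E. A. Reyes R., A. R. Fazio, arXiv:1901.03651.

[5] S. P. Martin, arXiv:2311.09372.

[6] S. Heinemeyer, hep-ph/0108059.

[7] S. Heinemeyer, W. Hollik, H. Rzehak, G. Weiglein, arXiv:0705.0746; M. D. Goodsell, F. Staub, arXiv:1604.05335; S. Paßehr, G. Weiglein, arXiv:1705.07909; S. Borowka, S. Paßehr, G. Weiglein, arXiv:1802.09886.

[8] A. Pilaftsis, C. E. M. Wagner, hep-ph/9902371; M. Carena, J. Ellis, J. S. Lee, A. Pilaftsis, C. E. M. Wagner, arXiv:1512.00437.

[9] H. Bahl, I. Sobolev, G. Weiglein, arXiv:2009.07572.

[10] A. Brignole, G. Degrassi, P. Slavich, F. Zwirner, hep-ph/0206101; S. Heinemeyer, W. Hollik, H. Rzehak, G. Weiglein, hep-ph/0411114.

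[11] T. Kwasnitza, D. Stöckinger, arXiv:2103.08616.

[12] I. Jack, D. R. T. Jones, S. P. Martin, M. T. Vaughn, Y. Yamada, hep-ph/9407291.

[13] S. P. Martin, M. T. Vaughn, hep-ph/9311340; Y. Yamada, hep-ph/9401241; I. Jack, D. R. T. Jones, hep-ph/9405233.

[14] K. G. Chetyrkin, F. V. Tkachov, Nucl. Phys. B 192 (1981) 159; D. J. Broadhurst, Z. Phys. C 54 (1992) 599.
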